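# Dirac operators on noncommutative submanifolds of arbitrary codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen and Schenkel induced Riemannian and spinorial structures on a noncommutative hypersurface with a central unit normal, under three compatibility assumptions. We extend the construction to arbitrary codimension, allowing conormal bimodules that are neither free nor centrally generated. We prove a spinorial Gauss formula and a formula for the induced Dirac operator. For hypersurfaces, we remove two of the three assumptions and show by a counterexample that the remaining one cannot be omitted.

## 1. Known results and what is new

Nguyen and Schenkel [NS] start from an algebra $A$ with a metric, a bimodule connection $(\nabla,\sigma)$ and a spinor module. They consider a quotient $B=A/I$ whose conormal bimodule is free on one central unit form $\nu$. Write $P$ for the tangential projection and $\sigma_i$ for $\sigma$ acting on tensor factors $i,i+1$. Their Assumptions 3.6, 3.10 and 3.12 are:

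- **(NS1)** $\sigma(\omega\otimes\nu)=\nu\otimes\omega$ and $\sigma(\nu\otimes\omega)=\omega\otimes\nu$.
- **(NS2)** $\sigma(P\otimes1)=(1\otimes P)\sigma$ and $\sigma(1\otimes P)=(P\otimes1)\sigma$, modulo $I$.
- **(NS3)** $\sigma_2\sigma_1(P\omega\otimes\nabla\nu)=\nabla\nu\otimes P\omega$, modulo $I$ and after projecting the first factor to $\Omega^1_B$.

Under these assumptions they construct a Riemannian structure, a spinorial structure and an explicit Dirac operator on $B$ [NS, Propositions 3.11, 3.13, 3.14]; see also [Ng]. To my knowledge this is still the best general result on induced spinorial structures.

For commutative manifolds, the spinorial Gauss formula is known in every codimension [Bä]. Noncommutative Gauss formulas for metrics and connections are known for derivation-based calculi [AN], and for Drinfeld twists and braided commutative algebras [FW, W]. Majid [M] works in the opposite direction, extending a quantum Riemannian geometry by one central coordinate.

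This paper proves the following.

1. **Arbitrary codimension (Theorem A).** The three assumptions are replaced by one: $\sigma^2=1$ when one argument is conormal. If the ambient spinors form a bimodule, as in Beggs and Majid [BM1], or if $\sigma$ is parallel, no other compatibility is needed. Arbitrary one-sided spinor modules are covered when the conormal bimodule has central generators satisfying (NS1).
2. **A stronger hypersurface theorem (Theorem B).** All three propositions of [NS] hold without (NS2) and (NS3). This covers strictly more hypersurfaces.
3. **Sharpness (Theorem B).** (NS1) cannot be omitted. For level sets with faithful Clifford action we also prove a converse.

The first step is that the ideal $I$ itself forces part of the braid relation for $\sigma$. The main step shows that the Clifford relations then force the second fundamental form to commute with braiding by conormal forms, up to terms that act as zero on spinors.

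## 2. Setting and statements

### The ambient space

We use the definitions of [NS]. Let $A$ be a unital complex algebra with a first-order calculus $(\Omega,d)$, so $\Omega=A\,dA$.

A *metric* consists of a central element $g=\sum g^\alpha\otimes g_\alpha\in\Omega\otimes_A\Omega$ and a bimodule map $e=(\,,\,):\Omega\otimes_A\Omega\to A$ such that
$$\sum(\omega,g^\alpha)g_\alpha=\omega=\sum g^\alpha(g_\alpha,\omega).$$
We write $e_i$ for $e$ acting on factors $i,i+1$.

A *bimodule connection* is a left connection $\nabla$ with $\nabla(\omega a)=(\nabla\omega)a+\sigma(\omega\otimes da)$ for a bimodule isomorphism $\sigma$. It extends to tensor products as $\nabla\otimes1+\sigma_1(1\otimes\nabla)$. A *Riemannian structure* is a metric together with a bimodule connection on $\Omega$ such that
$$e\sigma=e\quad\text{(symmetry)},\qquad d\circ e=e_2\nabla\quad\text{(metric compatibility)}.$$

A *spinorial structure* consists of a left module $E$, a connection $\nabla^{sp}$ and a left-linear map $\gamma:\Omega\otimes_AE\to E$. Writing iterated Clifford multiplication as juxtaposition, we require
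$$(x+\sigma x)s=-2e(x)s\quad(x\in\Omega\otimes_A\Omega),\qquad \nabla^{sp}\gamma=(1\otimes\gamma)\nabla .$$
These are the *Clifford relations* and *Clifford compatibility*. The Dirac operator is $D=\gamma\nabla^{sp}$.

We fix such structures on $A$. We call $E$ a *spinor bimodule* if it is a bimodule, $\gamma$ is a bimodule map, and $\nabla^{sp}$ is a bimodule connection.

### Submanifolds

Let $I$ be a two-sided ideal with $I\Omega=\Omega I$. Put
$$B=A/I,\qquad M=\Omega/I\Omega,\qquad N=B[dI]B\subset M,\qquad C=M/N,\qquad E_B=E/IE .$$
Here $N$ is the conormal bimodule and $C=\Omega^1_B$ is the quotient calculus. The data $g,e,\sigma,\gamma$ descend modulo $I$.

The condition $I\Omega=\Omega I$ is implicit in [NS], where $e$ is taken to descend to $\Omega/(I\Omega+\Omega I)$. If it descends, then $a\omega=\sum g^\alpha(g_\alpha,a\omega)\in\Omega I$ for $a\in I$, and symmetrically $\Omega I\subset I\Omega$. We therefore regard this condition as part of their setting.

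We write tensor products over $B$ as words, so $MN=M\otimes_BN$. For sub-bimodules, a word denotes the image of the tensor product.

**Definition.** $B$ is a *submanifold* if $M=T\oplus N$ for a sub-bimodule $T$ with $(T,N)=(N,T)=0$. It is *transparent* if
$$\sigma^2=1\quad\text{on }MN. \tag{T}$$

The word "transparent" is borrowed from braided categories. If $\sigma^2=1$, every submanifold is transparent.

Let $P,Q$ be the projections onto $T,N$. The map $P$ identifies $C$ with $T$. Since $e(P\otimes1)=e(1\otimes P)$, we have
$$(P\otimes 1)g=\sum g^\beta\otimes(Pg_\beta,g^\alpha)g_\alpha=(1\otimes P)g.$$
Hence $g=g_T+g_N$, where $g_T\in TT$ and $g_N=\sum n^\alpha\otimes n_\alpha\in NN$ are metrics on $T$ and $N$.

By the left Leibniz rule, the connections descend to $\nabla:M\to CM$ and $\nabla^{sp}:E_B\to CE_B$. Using $CM=CT\oplus CN$, write
$$\nabla|_T=\nabla^T+h,\qquad \nabla|_N=S+\nabla^N,\qquad h:T\to CN,\quad S:N\to CT .$$
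Finally, set
$$\sigma_T=(P\otimes P)\sigma|_{TT},\qquad \mathrm{II}=(S\otimes1)g_N\in CTN .$$
The element $\mathrm{II}$ is defined once $S$ is known to be a bimodule map.

### Results

**Theorem A.** *Let $B$ be a transparent submanifold.*

1. *The data $(g_T,\nabla^T,\sigma_T)$ form a Riemannian structure on $B$, and $\nabla^N$ is a metric-compatible bimodule connection. The maps $h,S$ are bimodule maps. The restriction $\gamma_T:TE_B\to E_B$ of $\gamma$ satisfies the Clifford relations for $\sigma_T$.*

*Assume in addition one of the following:*

- *(a) $E$ is a spinor bimodule;*
- *(b) $\sigma$ is parallel, that is, $\nabla\sigma=\sigma_2\nabla$ on $\Omega\otimes_A\Omega$;*
- *(c) $N$ is generated by central elements $\nu$ with $\sigma(m\otimes\nu)=\nu\otimes m$ for all $m\in M$.*

*Then:*

2. *The connection*
$$\nabla^Bs=\nabla^{sp}s+\tfrac12\,\mathrm{II}\,s,$$
*in which the last two factors of $\mathrm{II}$ act on $s$, is compatible with Clifford multiplication by all of $(M,\nabla^T\oplus\nabla^N)$. In particular, $(E_B,\nabla^B,\gamma_T)$ is a spinorial structure on $B$.*

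3. *Regard $\mathrm{II}$ as an element of $TTN$. Define the mean curvature $\mathsf H=-e_1\mathrm{II}\in N$ and put $\mathsf R=\frac12(1-\sigma_T\otimes1)\mathrm{II}$. The induced Dirac operator is*
$$D_B[s]=[Ds]-\gamma(Q\otimes1)[\nabla^{sp}s]+\tfrac12(\mathsf H+\mathsf R)[s],\qquad s\in E,$$
*where brackets denote reduction modulo $I$. If $[\nabla da]\in MM$ is $\sigma$-invariant for all $a\in I$, then $\mathsf R=0$.*

Conditions (a) and (b) concern only the ambient space.

A *level set hypersurface* is given by $I=(f)$, where $f$ and $\nu=df$ are central and $(\nu,\nu)=1$ modulo $I$.

**Theorem B.**

1. *Propositions 3.11, 3.13 and 3.14 of [NS] hold, with the same formulas, under (NS1) alone. It suffices that (NS1) hold modulo $I$.*
2. *There is a level set hypersurface that satisfies (NS1) and violates both (NS2) and (NS3).*
3. *There is a level set hypersurface in a Riemannian and spinorial ambient space for which $(g_T,\nabla^T,\sigma_T)$ is not a Riemannian structure. Thus (NS1), and likewise (T), cannot be omitted.*
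4. *Let $B$ be a level set hypersurface such that no nonzero element of $M$ annihilates $E_B$. Then (NS1) holds modulo $I$ if and only if $S$ is a bimodule map and $(g_T,\nabla^T,\sigma_T)$ is a Riemannian structure.*

**Corollary C.** *Let $I=(f_1,\dots,f_k)$ with all $f_i$ and $df_i$ central. Suppose that the matrix $[(df_i,df_j)]$ is invertible over $B$ and that the Hessians $[\nabla df_i]\in MM$ are central. Then all conclusions of Theorem A hold, for every spinorial structure on $A$.*

As in [NS], the results are algebraic, and no analytic properties of $D_B$ are claimed. I do not know whether Theorem A(2) remains true when (a), (b) and (c) all fail.

## 3. The braiding and the Riemannian structure

We often use the expansion
$$w=\sum g^\alpha\otimes e_1(g_\alpha\otimes w)\qquad(w\in MX), \tag{1}$$
its analogues for $T\cong C$ and $N$, and their mirror images. In particular, a tensor is determined by its contractions on either side.

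Apply metric compatibility to $xa$, with $x\in\Omega\otimes_A\Omega$ and $a\in A$. The right Leibniz rule gives $e_2\sigma_1\sigma_2(x\otimes da)=e(x)\,da$. Hence
$$e_2\sigma_1\sigma_2=e_1,\qquad\text{equivalently}\qquad e_2\sigma_1=e_1\sigma_2^{-1}. \tag{2}$$
Contract $\sigma_2(g\otimes m)$ and $\sigma_1^{-1}(m\otimes g)$ on the left with $m'$. Both give $\sigma(m'\otimes m)$, the second by (2). Therefore
$$\sigma_1\sigma_2(g\otimes m)=m\otimes g. \tag{3}$$

**Lemma 1.** *For every submanifold, $\sigma(MN)=NM$, and $\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2$ on $MMN$.*

*Proof.* Let $x\in\Omega^{\otimes k}$ and $a\in I$. Write $xa=\sum a_ix_i$ with $a_i\in I$. Applying $\nabla$ and reducing modulo $I$ gives
$$\sigma_1\cdots\sigma_k(x\otimes da)=\sum da_i\otimes x_i\quad\text{in }M^{\otimes(k+1)}. \tag{4}$$
For $k=1$ this shows $\sigma(MN)\subset NM$. Differentiating an identity $a\omega=\sum\omega_ja_j$ with $a_j\in I$ gives the reverse inclusion.

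For $k=2$ we also have $(\sigma x)a=\sum a_i\,\sigma x_i$. By (4), both sides of the braid relation send $x\otimes da$ to $\sum da_i\otimes\sigma x_i$. ∎

Thus $\sigma$ induces an isomorphism $MC\to CM$. It is the braiding of the bimodule connection $\nabla:M\to CM$.

**From here to the end of Section 6, assume (T).**

**Lemma 2.** *We have $\sigma^2=1$ on $MN+NM$, and*
$$\sigma(NM)=MN,\quad\sigma(TM)=MT,\quad\sigma(TN)=NT,\quad\sigma(NT)=TN,\quad\sigma(NN)=NN .$$
*The braid relation also holds on $MNM$.*

*Proof.* The first assertion and $\sigma(NM)=MN$ follow from (T) and Lemma 1. For $t\in T$, $m\in M$ and $n\in N$, equation (2) gives
$$e_2(\sigma(t\otimes m)\otimes n)=e_1(t\otimes\sigma^{-1}(m\otimes n))=0,$$
because $\sigma^{-1}(m\otimes n)\in NM$. So $\sigma(TM)\subset MT$, and equality holds because $\sigma$ is bijective. Taking intersections gives $\sigma(TN)=NT$ and $\sigma(NN)=NN$. Then (T) gives $\sigma(NT)=TN$.

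Every element of $MNM$ has the form $y=\sigma_2z$ with $z\in MMN$. By Lemma 1 and (T),
$$\sigma_1\sigma_2\sigma_1y=\sigma_1^2\sigma_2\sigma_1z=\sigma_2\sigma_1z=\sigma_2\sigma_1\sigma_2y.\qquad∎$$

It follows that $\sigma:MC\to CM$ is the direct sum of isomorphisms $TC\to CT$ and $NC\to CN$. The first is $\sigma_T$. The inverse of the second is also induced by $\sigma$. We denote all these induced maps by $\sigma$. From (2), (3) and Lemma 2 we obtain
$$e_2\sigma_1=e_1\sigma_2\ \text{ on }MMN\text{ and on }NCN,\qquad \sigma_1\sigma_2(g_N\otimes m)=m\otimes g_N. \tag{5}$$

*Proof of the Riemannian assertions in Theorem A(1).* The braiding $MC\to CM$ is block diagonal. The components of the two Leibniz rules therefore say that $\nabla^T,\nabla^N$ are bimodule connections and that $h,S$ are bimodule maps.

Put $\nabla^0=\nabla^T\oplus\nabla^N$ and $\Theta=hP+SQ$. On $MM$ we have
$$\nabla=\nabla^0+\Theta\otimes1+\sigma_1(1\otimes\Theta), \tag{6}$$
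and $\nabla^0$ preserves the four summands $TT,TN,NT,NN$.

On $TT$ and on $NN$, the last two terms of (6) take values in $CTN\oplus CNT$, which $e_2$ annihilates. So $\nabla^T$ and $\nabla^N$ are metric compatible. For $x\in TT$, Lemma 2 gives $\sigma x-\sigma_Tx\in NT$. Hence $e\sigma_Tx=e\sigma x=ex$. ∎

Metric compatibility on $NT$, together with (5) and (6), also gives
$$e_2(S\otimes1)=-e_2\sigma_1(1\otimes h)=-e_1(1\otimes\sigma h):\ NT\to C. \tag{7}$$

## 4. Relations among Clifford multiplications

Let $\mathcal F=B\oplus M\oplus MM\oplus\cdots$ be the tensor algebra. It acts on $E_B$ and carries the tensor product connection $\nabla:\mathcal F\to C\mathcal F$, which is $d$ in degree zero. Define
$$c:\mathcal FM\to M\mathcal F,\qquad c=\sigma_1\cdots\sigma_k\ \text{ on }M^{\otimes k}M,$$
with $c$ the canonical identification when $k=0$.

If $Y$ is a left $\mathcal F$-module, then so is $MY$, with action $y\cdot(m\otimes z)=c(y\otimes m)z$. By Lemma 1, $NY$ is a submodule. The quotient is $CY$. Clifford compatibility gives, by induction on degree,
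$$\nabla^{sp}(ys)=(\nabla y)s+y\cdot\nabla^{sp}s\qquad(y\in\mathcal F,\ s\in E_B). \tag{8}$$

For $x\in MM$ put $r(x)=x+\sigma x+2e(x)$. This element annihilates $E_B$. Whenever the braid relation holds on $x\otimes m$, equation (2) gives
$$c(r(x)\otimes m)=(1\otimes r)\,c(x\otimes m). \tag{9}$$

Consider the following conditions on a two-sided ideal $K\subset\mathcal F$.

- **(K1)** $K$ contains $r(MM)$ and annihilates $E_B$.
- **(K2)** $c(KN)\subset NK$.
- **(K3)** $\nabla r(x)\in CK$ for all $x\in MN$.
- **(K4)** $c(KM)\subset MK$.

Conditions (K2) and (K4) say that $K$ annihilates $N(\mathcal F/K)$ and $M(\mathcal F/K)$ respectively. So both can be checked on generators of $K$, and (K4) implies (K2). By (9) and Lemma 1, the ideal $K_{\rm Cl}$ generated by $r(MM)$ always satisfies (K1) and (K2).

**Lemma 3.** *In each of the cases (a), (b), (c) there is an ideal satisfying (K1)–(K3). In cases (a) and (b) it can be chosen to satisfy (K4) as well.*

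*Proof.* In case (b), take $K=K_{\rm Cl}$. Applying $\nabla\sigma=\sigma_2\nabla$ to $xa$ gives the braid relation on $x\otimes da$, and hence everywhere. So (9) gives (K4). Also $\nabla r(x)=(1\otimes r)\nabla x$, which gives (K3).

In cases (a) and (c), let $K$ be the annihilator of $E_B$. By (1), for $X=M,N,C$, an element $w\in X\mathcal F$ lies in $XK$ exactly when $ws=0$ for all $s\in E_B$.

Let $x\in MN$. By (9) and the braid relation on $MNM$, the element $r(x)$ annihilates $ME_B$, and hence $CE_B$. Equation (8) with $y=r(x)$ now gives $(\nabla r(x))s=0$ for all $s$. This is (K3).

In case (c), $c(y\otimes\nu)=\nu\otimes y$ for every $y\in\mathcal F$ and every generator $\nu$. This gives (K2).

In case (a), let $\sigma_E:E\otimes_A\Omega\to\Omega\otimes_AE$ be the braiding of $\nabla^{sp}$. Clifford compatibility applied to $\omega\otimes sa$ gives
$$\sigma_E(\omega s\otimes da)=\omega\cdot\sigma_E(s\otimes da).$$
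Reducing modulo the left action of $I$, we obtain an isomorphism of left $\mathcal F$-modules $E_B\otimes_A\Omega\cong ME_B$. So $K$ annihilates $ME_B$, which gives (K4). ∎

Given $K$, put $K_0=K\cap B$ and $K_1=K\cap M$. We write $\equiv$ for congruence modulo $K$ in $\mathcal F$, or modulo $CK$ in $C\mathcal F$.

The next lemma separates a relation into tangential and normal parts.

**Lemma 4.** *Suppose $K$ satisfies (K1) and (K2). Let $b+y\in K$, where $b\in B$ and $y=y_{TT}+y_{TN}+y_{NT}+y_{NN}\in MM$. Then:*

1. *$y_{TN}-\sigma y_{NT}$ and $y_{NN}-\sigma y_{NN}$ lie in $K_1N$;*
2. *$y_{TN}+y_{NT}\equiv0$ and $b+y_{TT}\equiv e(y_{NN})$.*

*The same statements hold with an extra tensor factor $C$ on the left.*

*Proof.* For $m\in K_1$ and $n\in N$, condition (K2) gives
$$-2(m,n)\equiv m\otimes n+\sigma(m\otimes n)\equiv0.$$
So $Qm=\sum(m,n^\alpha)n_\alpha\in K_1$. Thus $P$ and $Q$ preserve $K_1$.

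For any $y\in MM$ and $n\in N$, two applications of the Clifford relations give
$$y\otimes n\equiv\sigma_1\sigma_2(y\otimes n)+2e_1\sigma_2(y\otimes n)-2e_2(y\otimes n).$$
By (5), this reads
$$y\otimes n\equiv c(y\otimes n)-2e_2\big((y-\sigma y)\otimes n\big). \tag{10}$$

If $b+y\in K$, then both $(b+y)\otimes n$ and $c((b+y)\otimes n)$ lie in $K$. Hence $e_2((y-\sigma y)\otimes n)\in K_1$ for all $n\in N$, and
$$(1\otimes Q)(y-\sigma y)=\sum e_2\big((y-\sigma y)\otimes n^\alpha\big)\otimes n_\alpha\in K_1N .$$
By Lemma 2, the left side equals $(y_{TN}-\sigma y_{NT})+(y_{NN}-\sigma y_{NN})$. Applying $P\otimes1$ and $Q\otimes1$ proves the first statement.

The second follows from the first, since $y_{NT}\equiv-\sigma y_{NT}$ and $y_{NN}+\sigma y_{NN}\equiv-2e(y_{NN})$. For the version with $C$, apply the result to each coefficient in the expansion (1). ∎

*End of the proof of Theorem A(1).* Let $x\in TT$. Apply Lemma 4 to $r(x)\in K_{\rm Cl}$. It gives $2e(x)+x+\sigma_Tx\equiv0$, which is the Clifford relation for $\gamma_T$. ∎

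## 5. The second fundamental form commutes with conormal braiding

Assume (a), (b) or (c), and fix $K$ as in Lemma 3.

### The defect of a bimodule map

For a word $X$ of length $k$ in $M,T,N,C$, let $c_X=\sigma_1\cdots\sigma_k:XN\to NX$. For a bimodule map $F:X\to Y$ between words, define its *defect*
$$\delta F=(1\otimes F)c_X-c_Y(F\otimes1):\ XN\to NY .$$
By (2), (5) and Lemma 1, the maps $e$, $g_N$ and $\sigma$ have zero defect. The same holds for the restrictions of $e$ and $\sigma$ and for the induced maps involving $C$.

Directly from the definition,
$$\delta(F\otimes1_Z)=(\delta F\otimes1_Z)(1_X\otimes c_Z),\qquad \delta(1_Z\otimes F)=(c_Z\otimes1_Y)(1_Z\otimes\delta F). \tag{11}$$
Also $\delta(uFv)=(1\otimes u)\,\delta F\,(v\otimes1)$ whenever $\delta u=\delta v=0$.

In case (c), every bimodule map has zero defect, since $c_X(x\otimes\nu)=\nu\otimes x$. In cases (a) and (b), we will show that $\delta h$ and $\delta S$ vanish modulo $K_0$.

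### Two differentiated Clifford relations

First let $x\in TN$ and $y=\nabla r(x)$. By (K3), $y\in CK$. By (6),
$$y_{TT}=\sigma_1(1\otimes S)x+(S\otimes1)\sigma x,$$
$$y_{NN}=(h\otimes1)x+\sigma_1(1\otimes h)\sigma x=(1+\sigma_2)(h\otimes1)x+\sigma_1\delta h(x).$$
Lemma 4 therefore gives
$$\sigma_1(1\otimes S)x+(S\otimes1)\sigma x\equiv2e_2(h\otimes1)x+e_2\sigma_1\delta h(x), \tag{12}$$
$$(1-\sigma_2)\sigma_1\delta h(x)\in CK_1N. \tag{13}$$

Next let $x\in NN$ and $z=x+\sigma x$. The mixed components of $\nabla r(x)$ are
$$y_{TN}=(S\otimes1)z,\qquad y_{NT}=\sigma_1(1\otimes S)z.$$
Since $\sigma z=z$, we have $\sigma_2y_{NT}-y_{TN}=\sigma_2\sigma_1\delta S(z)$. Lemma 4 gives
$$\sigma_2\sigma_1\,\delta S(x+\sigma x)\in CK_1N. \tag{14}$$

### Vanishing of the defects

Suppose now that (K4) holds. We claim that
$$K_0M=MK_0=K_1 .$$
Condition (K4) and the expansion (1) give $K_0M\subset MK_0$, and clearly $MK_0\subset K_1$. For $k\in K_1$ and $m\in M$, condition (K4) gives $-2(k,m)\equiv k\otimes m+\sigma(k\otimes m)\equiv0$. So $k=\sum(k,g^\alpha)g_\alpha\in K_0M$, which proves the claim.

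By projecting, $K_0X=XK_0$ for every word $X$. Call a bimodule map $X\to Y$ *negligible* if its image lies in $K_0Y$. Negligible maps remain negligible when composed or tensored, on either side, with any bimodule map. We may therefore compute modulo negligible maps.

**Proposition 5.** *In cases (a) and (b), $\delta h$ and $\delta S$ are negligible.*

*Proof.* All equalities in this proof are modulo negligible maps. Put $h'=\sigma h:T\to NC$, so that $\delta h'=\sigma_2\delta h$.

By (13), $\sigma_2\sigma_1\delta h=\sigma_1\delta h$. Using the braid relation on $CNN$,
$$\sigma_1\sigma_2\delta h=\sigma_1\sigma_2\sigma_1(\sigma_1\delta h)=\sigma_2\sigma_1\sigma_2(\sigma_1\delta h)=\sigma_2\delta h.$$
Together with (14), this gives
$$\sigma_1\,\delta h'=\delta h',\qquad \delta S\circ\sigma=-\delta S. \tag{15}$$

Let $\psi:NT\to C$ be the map in (7). Computing its defect from the first and last expressions in (7), and using (11), we get
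$$\delta\psi=e_3(\delta S\otimes1)\sigma_2=-e_2\sigma_1(1\otimes\delta h')=-e_1(1\otimes\delta h'). \tag{16}$$
The last equality uses (5) and (15).

Define $\Psi=e_1(1\otimes\delta\psi)\sigma_3:NNNT\to C$. The first expression in (16) gives
$$\Psi=e_1\big(1\otimes e_3(\delta S\otimes1)\big).$$
So $\Psi\sigma_2=-\Psi$ by (15). The last expression in (16) gives
$$\Psi=-e_1e_2(1\otimes1\otimes\delta h')\sigma_3 .$$
On $NNNN$, equation (5) implies
$$e_1e_2\sigma_1=e_1e_1\sigma_2=e_1e_3\sigma_2=e_1e_2\sigma_3.$$
Combined with $\sigma_1\delta h'=\delta h'$, this shows that $\Psi\sigma_1=\Psi$.

Thus $\Psi$ is symmetric in its first two arguments and antisymmetric in its second and third. As in the classical uniqueness proof for the Levi-Civita connection, the braid relation on $NNN$ gives
$$-\Psi=\Psi\sigma_1\sigma_2\sigma_1=\Psi\sigma_2\sigma_1\sigma_2=\Psi.$$
So $\Psi=0$. By (1), $\delta\psi=0$. Applying (1) and its mirror image to (16) gives $\delta h'=0$ and $\delta S=0$. Hence also $\delta h=0$. ∎

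A negligible map with target $CX$, where $X$ is a word in $M,T,N$, takes values in $K_0CX=CK_0X\subset CK$. So **in all three cases, terms containing $\delta h$ or $\delta S$ may be dropped from congruences modulo $CK$.**

## 6. The spinorial Gauss formula and the Dirac operator

*Proof of Theorem A(2).* The element $\mathrm{II}$ is central, because $g_N$ is central and $S$ is a bimodule map. Hence $s\mapsto\mathrm{II}\,s$ is left-linear and $\nabla^B$ is a connection. We claim that
$$m\cdot\mathrm{II}-\mathrm{II}\otimes m\equiv2\Theta(m)\qquad(m\in M), \tag{17}$$
where $m\cdot\mathrm{II}=\sigma_1(m\otimes\mathrm{II})$.

Let $t\in T$. By (5) and Lemma 2, $\sigma_2(g_N\otimes t)=\sigma_1(t\otimes g_N)$. The Clifford relation on $NT$ therefore gives
$$\mathrm{II}\otimes t\equiv-\sum(S\otimes1)\sigma(t\otimes n^\alpha)\otimes n_\alpha .$$
Using (12) with its defect term dropped,
$$
\begin{aligned}
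t\cdot\mathrm{II}-\mathrm{II}\otimes t
&\equiv\sum\big[\sigma_1(1\otimes S)+(S\otimes1)\sigma\big](t\otimes n^\alpha)\otimes n_\alpha\\
&\equiv2\sum e_2\big(h(t)\otimes n^\alpha\big)\otimes n_\alpha=2h(t).
\end{aligned}
$$

Let $n\in N$. Apply (10) to the last two factors of $\mathrm{II}$. Since $\sigma_2\mathrm{II}\in CNT$ contracts to zero against $n$, we obtain
$$\mathrm{II}\otimes n\equiv\sigma_2\sigma_3(\mathrm{II}\otimes n)-2e_3(\mathrm{II}\otimes n)=\sigma_2\sigma_3(\mathrm{II}\otimes n)-2S(n).$$
Regard $\mathrm{II}$ as the bimodule map $(S\otimes1)g_N:B\to CTN$. By (11), its defect is
$$n\otimes\mathrm{II}-\sigma_1\sigma_2\sigma_3(\mathrm{II}\otimes n)=(\delta S\otimes1)\sigma_2(g_N\otimes n).$$
Applying $\sigma_1$ and dropping the $\delta S$ term gives $n\cdot\mathrm{II}\equiv\sigma_2\sigma_3(\mathrm{II}\otimes n)$. This proves (17).

Now (8) and (17) give
$$
\begin{aligned}
\nabla^B(ms)&=(\nabla^0m)s+\Theta(m)s+m\cdot\nabla^{sp}s+\tfrac12(\mathrm{II}\otimes m)s\\
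&=(\nabla^0m)s+m\cdot\nabla^Bs .
\end{aligned}\tag{18}
$$
This is the asserted compatibility. For $m\in T$, the action on $CE_B$ is defined by $\sigma_T$ and $\gamma_T$. So (18) is Clifford compatibility on $B$. ∎

*Proof of Theorem A(3).* By definition,
$$D_B[s]=\gamma(P\otimes1)[\nabla^{sp}s]+\tfrac12\mathrm{II}\,[s],$$
where now all three factors of $\mathrm{II}\in TTN$ act on $[s]$. Substitute $P=1-Q$ and
$$\mathrm{II}=\tfrac12(1+\sigma_T\otimes1)\mathrm{II}+\mathsf R .$$
By the Clifford relations for $\sigma_T$, the first summand acts as $-e_1\mathrm{II}=\mathsf H$. This gives the formula.

For $a\in I$ we have $S[da]=(P\otimes P)[\nabla da]$. By Lemma 2, $(P\otimes P)\sigma=\sigma_T(P\otimes P)$. So if these Hessians are $\sigma$-invariant, then $\sigma_TS=S$ and $\mathsf R=0$. ∎

For commutative manifolds with the Levi-Civita connection, this reduces to the mean curvature formula of [Bä].

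## 7. Level sets and hypersurfaces

*Proof of Corollary C.* Differentiating $f_ia=af_i$ and using the centrality of $df_i$ shows that $f_i$ commutes with $\Omega$. So $I\Omega=\Omega I$.

The central elements $\nu_i=[df_i]$ generate $N$. Equation (4), whose proof does not use the splitting of $M$, gives
$$\sigma(m\otimes\nu_i)=\nu_i\otimes m. \tag{19}$$
Thus (c) holds, and symmetry gives $(m,\nu_i)=(\nu_i,m)$.

Let $(G^{ij})$ be the inverse of the matrix $((\nu_i,\nu_j))$. Its entries are central. The map $Qm=\sum(m,\nu_i)G^{ij}\nu_j$ is a bimodule projection onto $N$, and its kernel is orthogonal to $N$ on both sides. So $B$ is a submanifold.

Applying $\nabla$ to $a\,df_i=df_i\,a$ gives
$$\sigma(df_i\otimes da)=da\otimes df_i+a\nabla df_i-(\nabla df_i)a .$$
In view of (19), condition (T) is therefore equivalent to the centrality of all $[\nabla df_i]$. Theorem A now applies. ∎

*Proof of Theorem B(1).* Assume (NS1) modulo $I$. As above, $Qm=(m,\nu)\nu$ makes $B$ a submanifold, and (T) and (c) hold. We have $g_N=\nu\otimes\nu$. The metric, connection and braiding of [NS] are $g_T,\nabla^T,\sigma_T$. So Theorem A(1) gives their Proposition 3.11.

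Write $\nabla^N\nu=\eta\otimes\nu$. Metric compatibility gives $0=d(\nu,\nu)=2\eta$. So $\nabla\nu=S\nu$ in $CM$, and
$$\nabla^Bs=\nabla^{sp}s+\tfrac12(\nabla\nu\otimes\nu)s .$$
This is the spin connection of [NS].

Their Clifford multiplication is $t\otimes s\mapsto tJs$, where $Js=\nu s$. The operator $J$ is $B$-linear, satisfies $J^2=-1$ and anticommutes with $T$. By (18), it is parallel for $\nabla^B$. Hence $U=(1+J)/\sqrt2$ is a parallel automorphism of $E_B$, and
$$U^{-1}tU=tU^2=tJ .$$
So their triple is isomorphic to $(E_B,\nabla^B,\gamma_T)$ and is a spinorial structure. This is their Proposition 3.13.

Since $D_B$ anticommutes with $J$, their Dirac operator is $U^{-1}D_BU=-JD_B$. The element $S\nu\in TT$ commutes with $J$ on $E_B$, so
$$-JD_B[s]=-\nu\,\gamma(P\otimes1)[\nabla^{sp}s]+\tfrac12(S\nu)[s].$$
As operators on $E_B$ we have $\nu\,Pm=\frac12(\nu m-m\nu)$. Writing $\gamma_{[2]}=\gamma(1\otimes\gamma)$, the last display becomes
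$$\Big[-\tfrac12\gamma_{[2]}(1-\sigma_1)(\nu\otimes\nabla^{sp}s)+\tfrac12\gamma_{[2]}\big((P\otimes1)\nabla\nu\otimes s\big)\Big].$$
This is their Proposition 3.14. ∎

*Proof of Theorem B(4).* One direction follows from Theorem A(1). For the converse we do not assume (T). Equation (19) still holds, so it suffices to prove $\sigma(\nu\otimes\eta)=\eta\otimes\nu$ for $\eta\in T$. Put
$$u=\sigma(\nu\otimes\eta),\qquad v=\sigma^{-1}(\eta\otimes\nu).$$

For $y\in MM$, define $\rho y=e_2(y\otimes\nu)$ and $\lambda y=e_1(\nu\otimes y)$. By (19), $m\nu+\nu m=-2(m,\nu)$ on $E_B$. Hence $y\nu-\nu y=-2(\rho-\lambda)y$ on $E_B$. The element $y+\sigma y$ acts as an element of $B$, so it commutes with $\nu$. By faithfulness,
$$(\rho-\lambda)\sigma^{\pm1}=-(\rho-\lambda).$$
In particular,
$$(\rho-\lambda)u=\eta,\qquad(\rho-\lambda)v=-\eta. \tag{20}$$

By (2), for every $m\in M$,
$$\rho\,\sigma(m\otimes\eta)=e_1(m\otimes v). \tag{21}$$
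For $t\in T$, the symmetry axioms for $\sigma$ and $\sigma_T$ give
$$0=e(Q\otimes Q)\sigma(t\otimes\eta)=\big(\rho\,\sigma(t\otimes\eta),\nu\big)=(t,\rho v).$$
So $P\rho v=0$, and (20) gives $P\lambda v=\eta$. Equation (21) with $m=\nu$ says that $\rho u=\lambda v$. Hence $P\rho u=\eta$, and (20) gives $P\lambda u=0$. Therefore $u_{TN}=\eta\otimes\nu$ and $u_{NT}=0$.

The right Leibniz rule gives $S(\nu b)-S(\nu)b=(P\otimes P)\sigma(\nu\otimes db)$. Since $S$ is right-linear, $u_{TT}=0$. Finally, $e(u)=(\nu,\eta)=0$ forces $u_{NN}=0$. So $u=\eta\otimes\nu$. ∎

## 8. Examples

### 8.1 Proof of Theorem B(2) and B(3)

We construct a family of ambient spaces depending on $\varphi\in[0,\pi/2)$. It uses the Temperley–Lieb solution of the braid relation and the standard form of connections on inner calculi [BM2, Proposition 8.11]. All required properties are checked directly.

**The bilinear form.** Let $V=V_0\oplus W$, where
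$$V_0=\langle u_0,u_1,u_2\rangle,\qquad W=\langle w_1,w_2,x,y\rangle.$$
Take the $u_i$ and $w_j$ to be orthonormal and orthogonal to $x,y$ on both sides. Set
$$(x,x)=(y,y)=0,\qquad(x,y)=1,\qquad(y,x)=q,\qquad\text{where }q+q^{-1}=-4 .$$
The metric element is $g=\sum u_i\otimes u_i+g_W$, where
$$g_W=w_1\otimes w_1+w_2\otimes w_2+y\otimes x+q^{-1}x\otimes y .$$
Note that $e(g_W)=-2$.

**The braiding.** On $W\otimes W$ put $\sigma_Wz=-z-e(z)g_W$. Then $\sigma_W^2=1$ and $e\sigma_W=e$. On $W^{\otimes3}$ we have $e_2\sigma_1=-e_1-e_2=e_1\sigma_2$, so $\sigma_W$ satisfies (2).

Let $\nu=\cos\varphi\,u_0+\sin\varphi\,w_1$. Define endomorphisms $L,Z$ of $V$ by
$$Lx=x,\quad Ly=-y,\qquad Zu_0=w_1,\quad Zw_1=-u_0,$$
with each vanishing on the other basis vectors. Both are skew for $e$.

Since $V=\langle\nu,u_1,u_2\rangle\oplus W$, we can define $\sigma$ as follows, for $v\in V$, $u\in V_0$ and $w\in W$:
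$$\sigma(v\otimes\nu)=\nu\otimes v,\qquad\sigma(v\otimes u_1)=u_1\otimes v,\qquad\sigma(v\otimes u_2)=u_2\otimes v+\nu\otimes Lv,$$
$$\sigma(u\otimes w)=w\otimes u,\qquad\sigma|_{W\otimes W}=\sigma_W .$$
This map is invertible. It satisfies $e\sigma=e$, because $(\nu,Lv)=0$.

It also satisfies $e_2\sigma_1\sigma_2=e_1$. When the third argument is $\nu$ or $u_1$, this is immediate. When it is $u_2$, it is the skewness of $L$. When it lies in $W$, it follows from $V_0\perp W$ and the identity for $\sigma_W$.

**Clifford multiplication.** Choose anticommuting $4\times4$ matrices $\Gamma_0,\dots,\Gamma_4$ with square $-1$. Put
$$\gamma(u_j)=\Gamma_j,\qquad\gamma(w_1)=\Gamma_3,\qquad\gamma(w_2)=i\sqrt3\,\Gamma_4,\qquad\gamma(x)=\gamma(y)=0 .$$
On $W\otimes W$, the Clifford relations say only that $g_W$ acts as $2$. This holds because $-1+3=2$. Since $\gamma L=0$, the remaining relations are ordinary anticommutation relations with one argument in $V_0+\mathbb Cw_1$, and these hold too.

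The matrix $\Xi=\frac12\Gamma_0\Gamma_3$ satisfies $[\Xi,\gamma(v)]=\gamma(Zv)$.

**The calculus.** Let $A=\mathrm{Mat}_3(\mathbb C)[f]$, $\Omega=A\otimes V$ with $V$ central, and $E=A\otimes\mathbb C^4$. Extend the maps above $A$-linearly.

Choose a basis $v_1,\dots,v_6$ of $\nu^\perp$ and linearly independent traceless matrices $\xi_1,\dots,\xi_6$. With $\zeta=\sum\xi_jv_j$ and $\partial=\partial/\partial f$, set
$$da=\zeta a-a\zeta+(\partial a)\nu .$$
Then $df=\nu$. Every linear endomorphism of $\mathrm{Mat}_3(\mathbb C)$ has the form $\xi\mapsto\sum a_k\xi b_k$. Choose one with $1\mapsto0$ and $\xi_j\mapsto\delta_{ij}1$. Then $\sum a_k\,db_k=v_i$. Hence $\Omega=A\,dA$.

**The connections.** Define
$$\nabla\omega=\zeta\otimes\omega-\sigma(\omega\otimes\zeta)+\nu\otimes\partial\omega+u_1\otimes Z\omega,$$
$$\nabla^{sp}s=\zeta\otimes s+\nu\otimes\partial s+u_1\otimes\Xi s .$$
Both satisfy the left Leibniz rule. Since $\sigma(\omega\otimes\nu)=\nu\otimes\omega$, the connection $\nabla$ also satisfies the right Leibniz rule with braiding $\sigma$.

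For $z\in\Omega\otimes_A\Omega$, the tensor product connections are
$$\nabla z=\zeta\otimes z-\sigma_1\sigma_2(z\otimes\zeta)+\nu\otimes\partial z+u_1\otimes(Z\otimes1+1\otimes Z)z,$$
$$\nabla(\omega\otimes s)=\zeta\otimes\omega\otimes s+\nu\otimes\partial(\omega\otimes s)+u_1\otimes(Z\omega\otimes s+\omega\otimes\Xi s).$$
Applying $e_2$ to the first gives $d(e(z))$. Applying $1\otimes\gamma$ to the second gives $\nabla^{sp}(\omega s)$. So $A$ has Riemannian and spinorial structures, and $I=(f)$ defines a level set hypersurface.

**The case $\varphi=0$.** Here $\nu=u_0$, and (NS1) holds by inspection. Assumption (NS2) fails, because
$$\sigma(x\otimes Pu_2)=u_2\otimes x+\nu\otimes x\ne u_2\otimes x=(P\otimes1)\sigma(x\otimes u_2).$$
We have $\nabla\nu=u_1\otimes w_1$. Assumption (NS3) fails, because
$$\sigma_2\sigma_1(x\otimes\nabla\nu)=-u_1\otimes x\otimes w_1\ne u_1\otimes w_1\otimes x .$$
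This proves Theorem B(2).

**The case $0<\varphi<\pi/2$.** Here $w_2\in T$ and $\sigma(w_2\otimes w_2)=-w_2\otimes w_2-g_W$. Therefore
$$e\sigma_T(w_2\otimes w_2)=1+e(Q\otimes Q)g_W=1+\sin^2\varphi\ne(w_2,w_2).$$
The symmetry axiom fails on $B$. No other choice of braiding repairs this, since the right Leibniz rule determines $\sigma_T$ from $\nabla^T$. This proves Theorem B(3). ∎

### 8.2 A submanifold that is not an iterated hypersurface

Iterating the construction of [NS] produces conormal bimodules generated by central elements. The following example shows that Theorem A is not limited to these.

Start with the commutative algebra $\mathbb C[x_{ij}]$ of functions on $3\times3$ matrices. Give it the flat metric $(dx_{ij},dx_{kl})=\delta_{il}\delta_{jk}$. Grade it by the root lattice $\Lambda\cong\mathbb Z^2$, with $|x_{ij}|=\varepsilon_i-\varepsilon_j$. Take flat spinors with values in a $\Lambda$-graded Clifford module, for instance the Clifford algebra itself.

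Let $I$ be the ideal of the smooth irreducible variety of rank-one idempotents. This variety is the complexification of $\mathbb{CP}^2$ and has codimension five. The orthogonal projection onto its tangent space at $p$ is
$$\xi\mapsto p\xi(1-p)+(1-p)\xi p .$$
It is polynomial in $p$ and equivariant, so it gives a graded splitting $M=T\oplus N$.

Now twist all products by the bicharacter $\chi(\mu,\mu')=\exp(i\theta\det(\mu,\mu'))$, as in [CL]. Twisting is a monoidal equivalence of graded vector spaces, and all structure maps have degree zero. It therefore preserves all axioms, the splitting, the identity $\sigma^2=1$, and conditions (a) and (b). Theorem A applies, with $\mathsf R=0$, and recovers the twist of the classical operator.

Suppose $\theta/\pi$ is irrational. A homogeneous element $m\in M$ satisfies
$$x_{ij}m=\chi(|x_{ij}|,|m|)^2\,m\,x_{ij}.$$
Before twisting, $M$ is free over a domain in which every $x_{ij}$ is nonzero. So every central element of the twisted $M$ has degree zero.

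Evaluation at $p=\mathrm{diag}(1,0,0)$ kills all nonzero degrees, so it remains a character of the twisted algebra. The fibre of $N$ at $p$ contains $dx_{23}$, which has nonzero degree. Hence $N$ is not generated by central elements, and this embedding is not a composite of hypersurface embeddings of [NS].
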